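# The Strauss conjecture with scattering space-dependent damping in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_{tt}-\Delta u+a(x)u_t=|u|^p$ on $\mathbb R^n$, where $a\ge0$ decays like $|x|^{-\beta}$ with $\beta>1$. The damping need not be small or radial. In every dimension $n\ge2$ we prove that the Strauss exponent is critical, and we determine the exact exponent of the lifespan for every subcritical power. The main tool is the Georgiev–Lindblad–Sogge weighted Strichartz estimate, which we prove for the damped operator.

## 1. Results

Let $n\ge2$, $m=\frac{n-1}2$, $r=|x|$, $\langle x\rangle=1+|x|$ and $\Box_a=\partial_t^2-\Delta+a\partial_t$. Consider
$$\Box_au=|u|^p,\qquad (u,u_t)|_{t=0}=\varepsilon(f,g),\tag{1.1}$$
with $f,g$ supported in $\{r\le1\}$. As in [LT], an *energy solution* is a weak solution in $C_tH^1\cap C^1_tL^2\cap L^p_{\rm loc}$ supported in $\{r\le t+1\}$. The lifespan $T_\varepsilon$ is the supremum of the existence times of such solutions. The Strauss exponent $p_S$ is the positive root of
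$$\gamma=\gamma(p,n)=2+(n+1)p-(n-1)p^2 .$$
We assume that, for some $\beta>1$,
$$0\le a\in C^\infty(\mathbb R^n\setminus\{0\}),\qquad |\partial^\alpha a(x)|\le C_\alpha|x|^{-|\alpha|}\langle x\rangle^{-\beta}\quad\text{for all }\alpha.\tag{A}$$
This includes the model $a=\mu(1+|x|)^{-\beta}$ for every $\mu>0$. We may assume $\beta<2$.

### Previous results

It is conjectured that $p_S$ is critical for (1.1); see [ITY] and [NSW, Conjecture (iii)].

* Lai and Tu [LT] proved blow-up for $p\le p_S$ in the model case with $\beta>2$.
* Lai, Liu, Tu and Wang [LLTW] reached $\beta>1$. They proved $T_\varepsilon\lesssim\varepsilon^{-2p(p-1)/\gamma}$ for $\frac n{n-1}\le p<p_S$. For $p<\frac n{n-1}$, their bound for such dampings has $\gamma$ replaced by the smaller number $\gamma-2(n-(n-1)p)$.
* At $p=p_S$ one has $T_\varepsilon\le\exp(C\varepsilon^{-p(p-1)})$ [LLTW]. Ikeda, Tu and Wang [ITW] removed the radial symmetry assumption from this result.
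* Global existence for $p>p_S$ is known for small damping when $n=3,4$ (Metcalfe and Wang [MW]). For large damping it was recently proved for the model case in dimension $n=3$ (Adamson, Metcalfe and Wang [AMW]).

### New results

**Theorem 1 (global existence).** Assume (A) and $(f,g)\in H^2\times H^1$. If $p>p_S$ and $(n-3)(p-1)<4$, then (1.1) has a global energy solution for all small $\varepsilon$.

The second condition on $p$ is vacuous for $n=2,3$. For $n\ge4$ it includes all powers up to and beyond the energy-critical one.

For $1<p<p_S$, define
$$\theta=\frac{p-1}{3-p}\quad\text{if }n=2\text{ and }p<2,\qquad\quad \theta=\frac{2p(p-1)}{\gamma}\quad\text{otherwise}.$$

**Theorem 2 (lifespan).** Let $1<p<p_S$ and let $\varepsilon$ be small.

1. If $a$ is measurable, $0\le a\lesssim\langle x\rangle^{-\beta}$, $f,g\ge0$ and $g\not\equiv0$, then $T_\varepsilon\le C\varepsilon^{-\theta}$.
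2. If (A) holds and $(f,g)\in H^2\times H^1$, then $T_\varepsilon\ge c_\delta\,\varepsilon^{-\theta+\delta}$ for every $\delta>0$.

Under both sets of hypotheses, $\log T_\varepsilon/\log(1/\varepsilon)\to\theta$ as $\varepsilon\to0$.

Together with the known blow-up results, Theorem 1 shows that $p_S$ is critical in every dimension. Theorem 2(1) strictly improves [LT] and [LLTW] for $p<\frac n{n-1}$, and answers the question left in [LT, Remark 2.1]. We do not remove the loss $\delta$ in part (2).

Write $d=t-r$, $\rho^2=t^2-r^2$ and $\mathcal C=\{d\ge1\}$. Put $q_0=\frac{2(n+1)}{n-1}$ and $\sigma_q=m-\frac nq$. Let $E_aF$ be the forward solution of $\Box_au=F$.

**Theorem 3 (weighted Strichartz estimate).** Assume (A). Let $2\le q<q_0$, $\sigma_1<\sigma_q$ and $\sigma_2>1/q$. For $F$ supported in $\mathcal C$,
$$\|\rho^{2\sigma_1}E_aF\|_{L^q(\mathbb R^{1+n})}\lesssim\|\rho^{2\sigma_2}F\|_{L^{q'}(\mathbb R^{1+n})}.$$

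Besides standard linear theory, we use two results without proof.

* **(F1)** Theorem 3 holds for $a=0$ [GLS, Theorem 1.2].
* **(F2)** If $0\le a\lesssim\langle x\rangle^{-\beta}$, there are $\lambda>0$ and a solution $\phi$ of $\Delta\phi=(\lambda^2+\lambda a)\phi$ with $0<\phi\lesssim\langle x\rangle^{-m}e^{\lambda r}$. It lies in $W^{2,s}_{\rm loc}$ for all $s<\infty$ [ITW, Theorem 3.1]. The radial case is in [LLTW].

The idea of interpolating a dispersive estimate with a weighted $L^2$ estimate comes from work on the undamped problem [GLS, T, LZ]. Our main new step is the dispersive estimate for large damping in §3.

Throughout, $\delta>0$ is arbitrarily small, and constants may depend on it.

## 2. Proof of Theorem 2(1)

We use the test function method of [ISW, LT], with a modified time function that cancels the damping term. Suppose that $u$ exists on $[0,4T]$, with $T$ large. The weak formulation gives
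$$\iint|u|^p\Psi+\varepsilon\int\big((g+af)\Psi-f\Psi_t\big)\Big|_{t=0}=\iint u\,(\Psi_{tt}-\Delta\Psi-a\Psi_t).\tag{2.1}$$
By mollification, this holds for $\Psi\in C^1$ with $\Psi_{tt},\Delta\Psi$ locally bounded, provided $\Psi$ vanishes near $\operatorname{supp}u\cap\{t=4T\}$.

Choose a smooth $\zeta\ge0$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$, with $|\zeta''|\lesssim\zeta^{1/p}$. The $2p'$-th power of a standard cutoff will do. With $\Gamma$ the fundamental solution of $\Delta$, set
$$h_a(x)=-\int(\Gamma(x-y)-\Gamma(y))\,a(y)\,dy.$$
Then $\Delta h_a=-a$ and $|\nabla h_a|\lesssim\langle x\rangle^{1-\beta}$. In particular $|h_a|\le T/2$ for $r\le5T$. The function $\Psi=\zeta((t+h_a)/T)$ satisfies
$$\Psi_{tt}-\Delta\Psi-a\Psi_t=T^{-2}(1-|\nabla h_a|^2)\,\zeta''=O(T^{-2}\Psi^{1/p}).$$
On $\operatorname{supp}u$ it equals $1$ for $t\le T$. Thus (2.1) and Young's inequality give
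$$\varepsilon+\int_0^T\!\!\int|u|^p\lesssim T^{n+1-2p'}.\tag{2.2}$$

Next take $\Psi=\zeta(3t/T)e^{-\lambda t}\phi$, with $\phi$ from (F2). The $L^{p'}$ norm of $e^{-\lambda t}\phi$ on $\{2T/3\le t\le T,\ r\le t+1\}$ is $O(T^{-m+n/p'})$. Hence (2.1) and Hölder's inequality give
$$\varepsilon^pT^{n-mp}\lesssim\int_0^T\!\!\int|u|^p.$$
With (2.2), this yields $\varepsilon^p\lesssim T^{-\gamma/(2(p-1))}$. For $n=2$, (2.2) also gives $\varepsilon\lesssim T^{-(3-p)/(p-1)}$. ∎

## 3. A dispersive estimate

Let $\mathcal A_j=\{2^j\le|x|<2^{j+1}\}$ for $j\in\mathbb Z$, and put $[V]=\sum_j2^j\sup_{\mathcal A_j}|V|$. This quantity controls $\sup|x||V|$, $\|V\|_{L^n}$, and the integral of $|V|$ along any line.

Call $b\ge0$ *admissible* if it is smooth away from $0$, each $|x|^{|\alpha|}\partial^\alpha b$ is bounded, and $[\,|x|^{|\alpha|}\partial^\alpha b\,]\le C_\alpha$. Constants in this section depend on $b$ only through the $C_\alpha$. Thus $a$ is admissible, and the rescalings $b^h=hb(h\,\cdot)$ are admissible uniformly in $h>0$.

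Let $E_b(t)g$ solve $\Box_bu=0$ with data $(0,g)$. Then $\|E_b(t)\|_{2\to2}\le t$, the propagation speed is one, and
$$E_b(t)[g(\cdot/h)]=h\,[E_{b^h}(t/h)g](\cdot/h).\tag{3.1}$$
The Laplace transform of $E_b$ is $R_b(z)=(-\Delta+z^2+zb)^{-1}$, $\operatorname{Re}z>0$. Both operators are symmetric for the bilinear pairing $\langle f,g\rangle=\int fg$. In this section $f,g$ denote test functions.

We use the Agmon–Hörmander type norms
$$\|u\|_X=\sup_j2^{-j/2}\|u\|_{L^2(\mathcal A_j)},\qquad\|f\|_Y=\sum_j2^{j/2}\|f\|_{L^2(\mathcal A_j)}.$$
They satisfy $|\langle u,f\rangle|\le\|u\|_X\|f\|_Y$ and $\|Vu\|_Y\le[V]\|u\|_X$.

**Lemma 3.1.** For $\operatorname{Re}z>0$,
$$\|R_b\|_{2\to2}\le\frac1{|z|\operatorname{Re}z},\qquad\|b^{1/2}R_bb^{1/2}\|_{2\to2}\le\frac1{|z|},\qquad\|R_b\|_{Y\to X}\lesssim\frac1{|z|}.$$

*Proof.* Let $u=R_bf$. Multiplying the equation by $\overline{zu}$ and taking real parts gives
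$$|z|\operatorname{Re}z\,\|u\|_2^2+|z|\,\|b^{1/2}u\|_2^2\le|\langle f,\bar u\rangle|.\tag{3.2}$$
This proves the first two bounds.

The third bound is classical for $b=0$, and we recall the proof. Scale to $|z|=1$ and put $G=(1-\Delta)^{-1}$. Then
$$R_0=z^{-2}G+(z^{-2}-1)\sum_j(\partial_jG)(\partial_jR_0).$$
After a Fourier transform in the variables other than $x_j$, both $G$ and $\partial_jR_0$ have kernels bounded by $1/2$. So they map $L^1_{x_j}L^2\supset Y$ into $L^\infty_{x_j}L^2\subset X$. The operator $\partial_jG$ has an integrable kernel, so it preserves $L^\infty_{x_j}L^2$.

For general $b$, write $u=R_0(f-zbu)$. Since $\|bu\|_Y\le[b]^{1/2}\|b^{1/2}u\|_2$, (3.2) gives
$$|z|\|u\|_X\lesssim\|f\|_Y+(|z|\|u\|_X\|f\|_Y)^{1/2},$$
and the claim follows. ∎

A *bump at $y$* is a function in $C_c^\infty(B(y,1))$.

**Lemma 3.2.** For each $\delta>0$ there is $k$ with the following property. Let $t\ge1$ and $|x|,|y|\le20t$. Let $f,g$ be bumps at $y,x$ respectively, and let $\chi\in C_c^\infty(\{\frac12<|\tau|<2\})$. Then
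$$\mathcal I(b)=\int e^{it\tau}\chi(\tau)\langle R_b(z)f,g\rangle\,d\tau,\qquad z=t^{-1}+i\tau,$$
satisfies $|\mathcal I(b)|\lesssim t^{-m+\delta}\|\chi\|_{C^k}\|f\|_{C^k}\|g\|_{C^k}$.

*Proof.* Normalize the three $C^k$ norms to $1$, with $k$ large. By Lemma 3.1 we may assume that $t$ is large, and by symmetry that $|y|\le|x|$. Put
$$\kappa=t^{\delta'},\qquad L=\langle y\rangle,\qquad\ell=\kappa^{2n}L^{1/2}\le t,$$
where $\delta'>0$ is small in terms of $\delta$ and $n$. Let $0\le\vartheta\le1$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Split $b=b_1+b_2$ with $b_1=\vartheta(|\cdot|/\ell)\,b$. We treat $b_1$ by geometric optics and $b_2$ by Lemma 3.1.

**Step 1: late times.** Let $M=2t/\kappa$. Suppose that $f,g$ are supported in a ball $B(c,M)$. Suppose also that for every $j$ the function $V_j=((\cdot-c)\cdot\nabla)^jb$ is bounded and $[V_j]\lesssim_jM^j$. We claim that $\mathcal I(b)=O(t^{-m})$.

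Put $f_s(\xi)=f(c+(\xi-c)/s)$, define $g_s$ likewise, and put $b_s(\xi)=s^{-1}b(c+(\xi-c)/s)$. Scaling gives
$$\langle R_b(sz)f,g\rangle=s^{-n-2}\langle R_{b_s}(z)f_s,g_s\rangle .$$
Differentiate $j$ times at $s=1$, using $\partial_sR_{b_s}=-zR_{b_s}(\partial_sb_s)R_{b_s}$. We have $\|\partial_s^if_s\|_Y+\|\partial_s^ig_s\|_Y\lesssim t^{1/2}M^i$. Lemma 3.1 therefore gives $|\partial_z^j\langle R_bf,g\rangle|\lesssim tM^j$. Integrating by parts in $\tau$ yields $\mathcal I(b)=O(t\kappa^{-j})$, and we take $j$ large.

**Step 2: the resolvent of $b_1$.** We claim that
$$\|1_{B(v,1)}R_{b_1}(z)1_{B(w,1)}\|_{2\to2}\lesssim\langle v-w\rangle^{-m}\quad\text{for }|v|\le20t,\ \ |w|\le5(L+\ell).\tag{3.3}$$

Let $|w|\le6(L+\ell)$, so that $|w|/\ell^2\lesssim1/\kappa$. Use polar coordinates $\xi=w+\varrho\omega$. Let $Z^i$ denote any product of $i$ fields among $\varrho\partial_\varrho$ and the rotations about $w$. Define the nondecreasing function
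$$\Lambda(\varrho)=1+\min(\varrho,|w|)/\ell .$$
Call a function $B\ge0$ on $\{\varrho\ge\kappa\}$ *tame* if $\sup_\omega\int_\kappa^\infty B\,d\varrho\lesssim1$ and $\varrho B\lesssim\Lambda$.

On $\operatorname{supp}b_1$ we have $\varrho\lesssim\Lambda|\xi|$: use $|\xi|\ge\ell$ if $\varrho\le2|w|$, and $|\xi|\ge\varrho/2$ otherwise. Consequently
$$\Lambda^{-i}|Z^ib_1|\lesssim\sum_{|\alpha|\le i}|\xi|^{|\alpha|}|\partial^\alpha b_1|$$
is tame. The function $\kappa\Lambda^2\varrho^{-2}$ is also tame, because $\int_\kappa^\infty\Lambda^2\varrho^{-2}d\varrho\lesssim\kappa^{-1}+|w|\ell^{-2}$ and $\kappa\Lambda/\varrho\le2$.

We need a transport estimate. *Suppose that $(2\partial_\varrho+b_1)A=H$, that $A=H=0$ for $\varrho\le\kappa$, and that $\Lambda^{-i}|Z^iH|$ is tame for all $i$. Then $|Z^iA|\lesssim\Lambda^i$ for all $i$.* For rotations, commute them with the equation, integrate in $\varrho$, and use induction on $i$ and the monotonicity of $\Lambda$. Radial derivatives then follow inductively from $2\varrho\partial_\varrho A=\varrho H-\varrho b_1A$.

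Let $f_0$ be supported in $B(w,1)$ with $\|f_0\|_2=1$, and put $V_0=R_0(z)f_0$. The free kernel is locally integrable. By the Bessel asymptotics, for $|\xi|\ge1$ it equals $e^{-z|\xi|}|\xi|^{-m}$ times a symbol of order zero, uniformly in our $z$. Also $|\xi-w'|-\varrho$ is a symbol of order zero in $\xi-w$ when $|w'-w|\le1$ and $\varrho\ge2$. Hence $\|V_0\|_{L^2(B(w,2))}\lesssim1$, and
$$V_0=e^{-z\varrho}\varrho^{-m}A_0,\qquad|Z^iA_0|\lesssim1\quad(\varrho\ge2).$$

With $\mathcal L=\partial_\varrho^2+\varrho^{-2}(\Delta_\omega-m(m-1))$, we have
$$(-\Delta+z^2+zb_1)(e^{-z\varrho}\varrho^{-m}A)=e^{-z\varrho}\varrho^{-m}\big(z(2\partial_\varrho+b_1)A-\mathcal LA\big).$$
Define $A_1,A_2,\dots$, vanishing for $\varrho\le\kappa$, by
$$(2\partial_\varrho+b_1)A_1=-\vartheta(\varrho/\kappa)b_1A_0,\qquad(2\partial_\varrho+b_1)A_{j+1}=z^{-1}\mathcal LA_j\quad(j\ge1).$$
The operator $\varrho^2\mathcal L$ is a quadratic polynomial in the fields $Z$. So the transport estimate gives $|Z^iA_j|\lesssim\kappa^{1-j}\Lambda^i$.

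The function $V=V_0+e^{-z\varrho}\varrho^{-m}\sum_{j=1}^NA_j$ lies in $H^2$, since $\operatorname{Re}z>0$. It satisfies $\|V\|_{L^2(B(v,1))}\lesssim\langle v-w\rangle^{-m}$ and
$$(-\Delta+z^2+zb_1)V=f_0+f_1+f_2,$$
where
$$f_1=z(1-\vartheta(\varrho/\kappa))b_1V_0,\qquad f_2=-e^{-z\varrho}\varrho^{-m}\mathcal LA_N .$$
Here $\|f_2\|_2\lesssim\kappa^{1-N}$, so $\|R_{b_1}f_2\|_2\lesssim t^{-m}$ for large $N$. The function $f_1$ is a sum of $O(\kappa^n)$ functions of $L^2$ norm $O(1/\ell)$, supported in unit balls centred within $3\kappa$ of $w$.

Let $\mathcal K(S)$ be the supremum of $\langle v-w\rangle^m$ times the left side of (3.3), over $|v|\le20t$ and $|w|\le S$. Since $\kappa^{n+m}/\ell\le\kappa^{-1}$, we have shown that
$$\mathcal K(S)\le C+C\kappa^{-1}\mathcal K(S+3\kappa)\qquad\text{for }S\le6(L+\ell).$$
Lemma 3.1 gives $\mathcal K\lesssim t^{m+1}$. Starting from $S=5(L+\ell)$, iterate $\lceil(m+1)/\delta'\rceil$ times, which is allowed because $\kappa\ll\ell$. This proves (3.3).

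**Step 3: the contribution of $b_2$.** The resolvent identity gives
$$R_b-R_{b_1}=-zR_{b_1}b_2R_{b_1}+z^2R_{b_1}b_2R_bb_2R_{b_1}.$$
Since $0\le b_2\le b$, Lemma 3.1 implies
$$|\langle(R_b-R_{b_1})f,g\rangle|\lesssim\|b_2^{1/2}R_{b_1}f\|_2\,\|b_2^{1/2}R_{b_1}g\|_2 .$$
For $|w|\le3\ell$, (3.3) and symmetry give
$$\|R_{b_1}g\|_{L^2(B(w,1))}\lesssim\langle x-w\rangle^{-m}\lesssim\kappa^{4nm}\langle x\rangle^{-m}.$$
The last inequality is clear if $|x|\ge6\ell$. Otherwise $L\le7\ell$, which forces $\langle x\rangle\lesssim\ell\lesssim\kappa^{4n}$.

Now $b_2(\xi)\lesssim|\xi|^{-1}1_{|\xi|\le2\ell}$. Sum over unit balls. On $B(0,1)$, use Hardy's inequality and the interior $H^1$ estimate, noting that $b_1=0$ on $B(0,2)$. We obtain
$$\|b_2^{1/2}R_{b_1}g\|_2\lesssim\kappa^{4nm}\ell^m\langle x\rangle^{-m}.$$
The same bound holds with $(f,y)$ in place of $(g,x)$. Since $\ell^2=\kappa^{4n}\langle y\rangle$,
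$$|\langle(R_b-R_{b_1})f,g\rangle|\lesssim\kappa^{12nm}\langle x\rangle^{-m}.\tag{3.4}$$

**Step 4: conclusion.** If $|x|\le t/\kappa$, apply Step 1 with $c=0$. Otherwise, by (3.4), it suffices to bound $\mathcal I(b_1)$. If $|x-y|\ge t/\kappa$, use (3.3). If $|x-y|<t/\kappa$, apply Step 1 to $b_1$ with $c=y$. Its hypothesis holds because
$$[((\cdot-y)\cdot\nabla)^jb_1]\lesssim(1+L/\ell)^j\lesssim t^{j/2}\le M^j.$$
In every case $|\mathcal I(b)|\lesssim\kappa^{13nm}t^{-m}$. ∎

For a function $\varphi$ of time, write $\varphi_h=h^{-1}\varphi(\cdot/h)$. The symbol $*$ denotes convolution in time.

**Proposition 3.3.** Let $0<h\le t/2$.

(a) For every $\psi\in C_c^\infty(-1,1)$, we have $\|\psi_h*E_b(t)\|_{1\to\infty}\lesssim h^{-2m}(t/h)$.

(b) For every $\delta>0$ there is $\varphi\in C_c^\infty(-\frac12,\frac12)$ with $\int\varphi=1$, independent of $b,h,t$, such that
$$\|\varphi_h*E_b(t)\|_{1\to\infty}\lesssim(ht)^{-m}(t/h)^\delta .$$

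*Proof.* First let $h=1$, $t\ge2$ and $\psi\in C_c^\infty(-1,1)$. Put $K_j=\psi^{(j)}*E_b(t)$.

**Step 1: testing against bumps.** Suppose that the moments of $\psi$ of order less than $N$ vanish, with $N=N(\delta)$ large. We claim that, for bumps $f,g$ at arbitrary points $y,x$,
$$|\langle K_jf,g\rangle|\lesssim_jt^{-m+\delta}\|f\|_{C^k}\|g\|_{C^k}.\tag{3.5}$$
We may assume that $t$ is large, and that $|x-y|\le2t$ by finite propagation speed. If $|y|>10t$, replace $b$ by $(1-\vartheta(|\cdot-y|/3t))\,b$. This does not change $K_jf$, and the new coefficient is uniformly admissible after translating $y$ to $0$. So we may assume $|x|,|y|\le12t$.

With $z=t^{-1}+i\tau$ and $\tilde\psi(z)=\int e^{-zs}\psi(s)\,ds$, Laplace inversion gives
$$\langle K_jf,g\rangle=\frac1{2\pi}\int e^{zt}z^j\tilde\psi(z)\langle R_b(z)f,g\rangle\,d\tau .$$
Use a smooth dyadic partition in $\tau$. The range $|\tau|\lesssim t^{-1/2}$ contributes $O(t^{2-N/2})$.

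Rescale the piece $|\tau|\sim\lambda\ge t^{-1/2}$ to frequency one. It becomes a sum of $O(1+\lambda^{2n})$ integrals as in Lemma 3.2, with $\lambda t$ in place of $t$. The rescaled bumps have $C^k$ norms $O(1+\lambda^{-k})$ times the original ones, and $\|\chi\|_{C^k}\lesssim\min(\lambda,\lambda^{-1})^N$. So this piece contributes at most $\min(\lambda,\lambda^{-1})^{N-C(n,k)}$ times the right side of (3.5). Summing over $\lambda$ proves (3.5).

**Step 2: removing the bumps.** Let $\Pi$ be a radial spatial mollifier at scale $\eta\le1$. By the mean value property, $1-\Pi=H\Delta$, where $H$ is convolution with a kernel bounded by $C\eta^{1/2}|x|^{3/2-n}1_{|x|\le\eta}$. Since $\|b\|_n\lesssim1$, the Hölder and Young inequalities give
$$\|H\|_{s_1\to s_2}+\|Hb\|_{s_1\to s_2}\lesssim\eta^{1/2}\quad\text{if }\ 2\le s_1\le s_2\le\infty,\ \ \tfrac1{s_1}-\tfrac1{s_2}\le\tfrac1{4n}.$$
The wave equation says $\Delta K_j=K_{j+2}+bK_{j+1}$. Therefore
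$$K_j=\Pi K_j+HK_{j+2}+HbK_{j+1}.$$
Iterating $N'\ge2n$ times gives $K_j=\sum_{i\le2N'}Q_iK_{i+j}$, where $Q_i=Q_i'\Pi+Q_i''$ with $\|Q_i'\|_{\infty\to\infty}\lesssim1$ and $\|Q_i''\|_{2\to\infty}\lesssim\eta^{N'/2}$.

By symmetry, $K_0=\sum_{i,j}Q_iK_{i+j}Q_j^{\mathsf T}$. Since $\|K_j\|_{2\to2}\lesssim t$ and $\|\Pi\|_{2\to\infty}\lesssim\eta^{-n/2}$,
$$\|K_0\|_{1\to\infty}\lesssim\max_{j\le4N'}\|\Pi K_j\Pi\|_{1\to\infty}+\eta^{(N'-n)/2}\,t .$$
Taking $\eta=1$ gives $\|K_0\|_{1\to\infty}\lesssim t$. By (3.1), this proves (a).

If the moments vanish, (3.5) bounds the first term by $\eta^{-2(n+k)}t^{-m+\delta}$. Take $\eta=t^{-\delta/(2n+2k)}$, and then $N'$ large. By (3.1),
$$\|\psi_h*E_b(t)\|_{1\to\infty}\lesssim(ht)^{-m}(t/h)^{2\delta}.\tag{3.6}$$

**Step 3: summation.** Choose $\varphi$ with integral $1$ and vanishing moments of orders $1,\dots,N-1$. Then $\psi=\varphi-\varphi_2$ satisfies (3.6). Choose $j_0$ with $t/4<2^{j_0}h\le t/2$, and write
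$$\varphi_h=\sum_{0\le j<j_0}\psi_{2^jh}+\varphi_{2^{j_0}h}.$$
Apply (3.6) to the sum and (a) to the last term. After renaming $\delta$, this proves (b). ∎

From now on $\varphi$ is as in (b), and $\psi=\varphi-\varphi_2$. We have $\psi=\Xi'$ for some $\Xi\in C_c^\infty(-1,1)$. For any $h_0>0$,
$$w=\varphi_{h_0}*w+\sum_{h=2^{-j}h_0,\ j\ge1}\psi_h*w,\qquad\psi_h*w=h\,\Xi_h*w_t.\tag{3.7}$$

## 4. A weighted energy estimate

**Lemma 4.1.** If $F\in L^2$ is supported in $\mathcal C$ and $u=E_aF$, then
$$\|d^{1/2}u_t(t)\|_{L^2_x}\lesssim t^\delta\|\rho F\|_{L^2([1,t]\times\mathbb R^n)}.$$

*Proof.* We use the scaling multiplier together with Alinhac's ghost weight [Al]. By density we may assume that $F$ is smooth. Then $u\in C^\infty_tH^2$ is supported in $\mathcal C$. Put $\omega=x/r$ and
$$u_*=u_t+\frac{mu}t,\qquad P_\pm=u_*\pm u_r,\qquad N=|\nabla u|^2-u_r^2+m(m+1)\frac{u^2}{t^2}.$$
Define $\mathscr L=\frac12(P_+P_--N)$ and
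$$Su=tu_*+ru_r=\tfrac12\big((t+r)P_++dP_-\big)=d\,u_t+rP_++\frac{m\,d\,u}t .$$
Set $e=u_*Su-t\mathscr L$ and $\mathbf j=-\nabla u\,Su-x\mathscr L$. Then
$$\partial_te+\operatorname{div}\mathbf j=(u_{tt}-\Delta u)\,Su .$$
Indeed, $(e,\mathbf j)$ is the standard scaling current plus the divergence-free field $\frac m2\big(\operatorname{div}(xu^2/t),-\partial_t(xu^2/t)\big)$. Direct computation gives
$$e=\tfrac14\big((t+r)P_+^2+dP_-^2\big)+\tfrac t2N,\qquad e-\omega\cdot\mathbf j=\tfrac12(t+r)P_+^2+\tfrac d2N .$$
In particular $e\gtrsim d\,u_t^2+u^2/t$.

Take $\delta\le\beta-1$ and $G=\exp(Ad^{-\delta})$, with $A$ large. Then
$$\partial_t\int Ge+\frac{A\delta}2\int G\,t\,d^{-1-\delta}P_+^2\le\int G\,(F-au_t)\,Su.\tag{4.1}$$
Since $a\ge0$, completing the square in $u_t$ gives
$$-au_t\,Su\le\frac a{4d}\Big(rP_++\frac{m\,d\,u}t\Big)^2\lesssim t\,d^{-\beta}P_+^2+\frac{au^2}t .$$
Here we used $ar^2\lesssim t^{2-\beta}\le t\,d^{1-\beta}$.

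We also have $t^{-1}\int au^2\lesssim t^{-\beta}\int e$. This is immediate in $r\ge t/2$. In $r\le t/2$ we have $e\gtrsim t(|\nabla u|^2+u^2/t^2)$, and we use the scaled Hardy–Sobolev inequality
$$\int_{r\le t/2}r^{-\beta}u^2\lesssim t^{2-\beta}\int_{r\le t/2}(|\nabla u|^2+u^2/t^2),$$
which is valid since $\beta<2\le n$. Finally,
$$|F\,Su|\lesssim t\,d^{-1-\delta}P_+^2+t^{-1-\delta}e+t^{1+\delta}d\,F^2 .$$
For large $A$, the $P_+^2$ terms are absorbed by the left side of (4.1). Since $td\le\rho^2$, Gronwall's inequality completes the proof. ∎

## 5. Proof of Theorem 3

For dyadic $1\le U\le T$, let $\mathcal R(T,U)=\{T\le t<2T,\ U\le d<2U\}$. On this set $\rho^2\simeq TU$. Put
$$\nu=\frac2q-m\Big(1-\frac2q\Big)=\frac1q-\sigma_q .$$
Since $q<q_0$, we have $\nu>0$. Take $\delta<\nu$.

By (F1), it suffices to estimate $\mathcal E=E_a-E_0$. Write $\mathcal R_i=\mathcal R(T_i,U_i)$. For $F\in L^2$ supported in $\mathcal R_1$, we will prove
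$$\|\mathcal EF\|_{L^q(\mathcal R_2)}\lesssim T_2^{4\delta}(T_2U_2)^{-\sigma_q}(T_1U_1)^{1/q}\|F\|_{q'}.\tag{5.1}$$
The conditions on $\sigma_1,\sigma_2$ are strict, so (5.1) sums over the dyadic parameters when $\delta$ is small. By causality we may assume $T_1\le T_2$ and $U_1\le U_2$.

Take the Whitney decomposition of $\{(s,t):s<t\}$ into squares $I\times J$. Here $I,J$ are dyadic intervals of equal length $D$, and $D\le t-s\le4D$ on $I\times J$. Only $D\le2T_2$ contributes. Fix a contributing square and put
$$F_I=1_IF,\qquad w=\mathcal EF_I,\qquad\Sigma=[\inf I,\inf I+5D]\times\mathbb R^n .$$

**The $L^2$ bound.** We claim that
$$\|d^{1/2}w_t\|_{L^2(\Sigma)}\lesssim T_2^{2\delta}D\,(T_1U_1/T_2)^{1/2}\|F_I\|_2.\tag{5.2}$$
If $D\ge T_2/100$, this follows from Lemma 4.1 for $E_a$ and $E_0$.

If $D<T_2/100$, then $T_1\ge T_2/2$. When $U_1\ge T_1/8$, (5.2) follows from the ordinary energy inequality. When $U_1<T_1/8$, finite propagation speed gives $r\ge T_2/4$ on $\Sigma\cap\operatorname{supp}E_aF_I$. There $a\lesssim1/T_2$, so $\rho a\lesssim(d/T_2)^{1/2}$. Write $w=-E_0(a\,\partial_tE_aF_I)$ and apply Lemma 4.1 twice. For times in $\Sigma$ this gives
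$$\|d^{1/2}w_t(t)\|_2\lesssim T_2^{2\delta}\,T_2^{-1/2}D^{1/2}(T_1U_1)^{1/2}\|F_I\|_2,$$
and (5.2) follows.

Let $\mathcal O=\mathcal R_2\cap\{t\in J\}$ and $h_0=\min(D,U_2)/4$. Let $\mathcal O^*\subset\Sigma$ be the union of the time translates of $\mathcal O$ by at most $h_0/2$. On $\mathcal O^*$ we have $d\simeq U_2$.

The function $w$ vanishes for $t<\max(\inf I,r+1)$. Integrating from that time and using Cauchy–Schwarz, we get on $\mathcal O^*$
$$|w(t,x)|^2\lesssim\frac{h_0}{U_2}\log(3U_2)\int_{(s,x)\in\Sigma}(s-r)\,|w_t(s,x)|^2\,ds .$$
For fixed $x$, the time section of $\mathcal O^*$ has length $O(h_0)$. Hence (5.2) gives
$$h_0^{-1}\|w\|_{L^2(\mathcal O^*)}+\|w_t\|_{L^2(\mathcal O^*)}\lesssim T_2^{3\delta}D\Big(\frac{T_1U_1}{T_2U_2}\Big)^{1/2}\|F_I\|_2 .$$

**Interpolation.** Let $w^h$ be the term of scale $h\le h_0$ in (3.7). The last estimate and Proposition 3.3(b) give
$$\|w^h\|_{L^2(\mathcal O)}\lesssim T_2^{3\delta}hD\Big(\frac{T_1U_1}{T_2U_2}\Big)^{1/2}\|F_I\|_2,\qquad\|w^h\|_{L^\infty(\mathcal O)}\lesssim(hD)^{-m}(D/h)^\delta\|F_I\|_1 .$$
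By the Riesz–Thorin theorem,
$$\|w^h\|_{L^q(\mathcal O)}\lesssim T_2^{3\delta}h^{\nu-\delta}D^{\nu+\delta}\Big(\frac{T_1U_1}{T_2U_2}\Big)^{1/q}\|F_I\|_{q'} .$$
Sum over $h\le h_0\le U_2$. For fixed $D$, each interval occurs in boundedly many squares, and $q\ge q'$, so summing over these squares costs only a constant. Finally sum over $D\le2T_2$. This gives (5.1). ∎

## 6. Decay of linear solutions

Theorem 2(2) requires more decay in $d$ than Theorem 3 provides.

**Lemma 6.1.** Let $G\in L^2$ be supported in $\mathcal C\cap\{t\le4\}$, and let $2\le q<q_0$. Then $u=E_aG$ satisfies
$$\|u\|_{L^q(\mathcal R(T,U))}\lesssim T^{-\sigma_q+\delta}\,U^{1/q-\min(m,\,2/q)}\|G\|_2 .$$

*Proof.* Normalize $\|G\|_2=1$. Theorem 3 covers bounded $T$, so assume $T\ge100$. Write $\mathcal R=\mathcal R(T,U)$ and use (3.7) with $h_0=U/100$. We claim that
$$\|\psi_h*u\|_{L^2(\mathcal R)}\lesssim T^\delta(T/U)^{1/2}\,h\min(1,h^{-m}).\tag{6.1}$$
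For $h\le1$, this follows from Lemma 4.1.

For $h\ge1$, put $v=\Xi_h*u$, so that $\psi_h*u=hv_t$. The function $v$ is supported in $\{d\ge1-h\}$ and solves $\Box_av=0$ for $t\ge5h$. Proposition 3.3(a) gives $|v|+h|v_t|\lesssim h^{-2m}$ for $6h\le t\le7h$.

Multiply $v$ by a smooth function of $t/h$ that vanishes for $t\le6h$ and equals $1$ for $t\ge7h$. Call the result $\tilde v$. Since $\|a\|_{L^2(r\le8h)}\lesssim h^{n/2-1}\|a\|_n$, we have $\|\Box_a\tilde v\|_2\lesssim h^{-m-1}$. After a forward time translation by $h$, this source lies in $\mathcal C\cap\{\rho\lesssim h\}$. Lemma 4.1 now gives (6.1).

Interpolate (6.1) with the $L^\infty$ bound from Proposition 3.3(b):
$$\|\psi_h*u\|_{L^q(\mathcal R)}\lesssim T^{-\sigma_q+2\delta}U^{-1/q}\times\begin{cases}h^{\nu-\delta},&h\le1,\\ h^{2/q-m},&h\ge1.\end{cases}$$
Since $|\mathcal R|\lesssim T^nU$, the $L^\infty$ bound alone gives
$$\|\varphi_{h_0}*u\|_{L^q(\mathcal R)}\lesssim T^{-\sigma_q+\delta}U^{1/q-m}.$$
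Sum over $h$ and rename $\delta$. ∎

## 7. Proofs of Theorem 1 and Theorem 2(2)

Move the initial time to $t=3$, so that solutions are supported in $\{d\ge2\}$. All norms are taken over $3<t<T$.

**Exponents.** If $p<q_0-1$, put $q=s=p+1$. This covers every $p\le p_S$, and in this case
$$\frac1{pq}-\sigma_q=\frac{\gamma}{2pq}.\tag{7.1}$$
If $p\ge q_0-1$, take $q<q_0$ close to $q_0$, and put $s=(p-1)q/(q-2)$. In both cases
$$s\ge q,\qquad\frac{p-1}s=1-\frac2q<\frac2{n+1},\qquad\frac1q-\frac1s<\frac1{n+1}.\tag{7.2}$$
In the second case, the last inequality holds for $q$ near $q_0$ because $(n-3)(p-1)<4$.

If $p>p_S$, then $pq\sigma_q>1$. This follows from (7.1) in the first case, and from $q_0\sigma_{q_0}=1$ in the second.

Let $W=\rho^{2\sigma}$, with the following choices.

* For Theorem 1, take $\frac1{pq}<\sigma<\sigma_q$, $T=\infty$ and $M_0=M_1=1$.
* For Theorem 2(2), take $\sigma=\frac1{pq}+\delta$, $T<\infty$ and
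$$M_0=T^{\frac\gamma{2pq}+(\frac1p-m)_++4\delta},\qquad M_1=T^{\frac\gamma{pq}+4\delta}.$$

**Linear estimates.** Apply Theorem 3 with $\sigma_2=p\sigma$, and with $\sigma_1=\sigma$ or $\sigma_1=\sigma_q-\delta$ respectively. This gives
$$\|WE_aF\|_q\lesssim M_1\|W^pF\|_{q'}.\tag{7.3}$$
If $\Box_av=0$ and the data of $v$ at $t=3$ are supported in $\{r\le2\}$, then
$$\|Wv\|_q\lesssim M_0\|(v,v_t)(3)\|_{H^1\times L^2}.\tag{7.4}$$
For $3\le t\le4$, this follows from $H^1\subset L^q$. For $t\ge4$, a time cutoff shows that $v=E_aG$ with $G$ as in Lemma 6.1. In the global case use Theorem 3. In the subcritical case use Lemma 6.1, (7.1), and $\frac1{pq}+\frac1q=\frac1p<\frac2q$.

When $s>q$, which occurs only with $T=\infty$, we also need a local estimate. If $\Box_aw=F$, then
$$\Delta_{t,x}w=2\partial_tw_t+aw_t-F.$$
Let $Q$ be a unit cube in $\mathbb R^{1+n}$. Truncate $w_t$ and $F$ to $2Q$, and subtract from $w$ the Newtonian potential of the resulting right side. The remainder is harmonic in $2Q$. By Young's inequality and (7.2),
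$$\|w\|_{L^s(Q)}\lesssim\|w\|_{L^q(2Q)}+\|w_t\|_{L^q(2Q)}+\|F\|_{L^{s/p}(2Q)}.\tag{7.5}$$
The weight $W\ge1$ is comparable to a constant on $2Q\cap\mathcal C$. So (7.5) can be multiplied by $W$ and summed in $\ell^s$ over the cubes.

Define
$$\|u\|_{\mathcal Z}=\|Wu\|_q+\|Wu_t\|_q+\|Wu\|_s .$$
Let $u_L$ be the linear solution with data $(f,g)$. Then $\|u_L\|_{\mathcal Z}\lesssim M_0$. Indeed, (7.4) applies to both $u_L$ and $\partial_tu_L$. If $s>q$, use $H^2\subset L^s$ for $t\le6$ and (7.5) afterwards. Note also that $|f|^p\in L^2$, by Sobolev embedding.

**Iteration.** Let $\mathcal X$ be the set of $u$ supported in $\{d\ge2\}$ with $u(3)=\varepsilon f$ and $\|u\|_{\mathcal Z}\le A$. By weak compactness, $\mathcal X$ is complete for the metric $\|W(u-\tilde u)\|_q$.

For $u\in\mathcal X$, put $F=|u|^p$, $w=E_a(1_{t>3}F)$ and $\Phi(u)=\varepsilon u_L+w$. Hölder's inequality and (7.2) give
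$$\|W^pF\|_{q'}+\|W^pF_t\|_{q'}\lesssim A^p .$$
Since $a$ does not depend on time,
$$w_t=E_a(1_{t>3}F_t)+E_a(t-3)|\varepsilon f|^p.\tag{7.6}$$

To justify (7.6), mollify $F$ in $x$, obtaining $F^j$. The corresponding $w^j$ are energy solutions and satisfy the analogue of (7.6). By (7.3) and (7.4), $w^j$ and $w_t^j$ converge in $L^q$ on bounded time intervals. On such intervals the energy identity gives
$$\sup_t\|\nabla_{t,x}(w^j-w^k)\|_2^2\le2\|F^j-F^k\|_{q'}\|w^j_t-w^k_t\|_q\to0 .$$
This proves (7.6). It also shows that $w\in C_tH^1\cap C^1_tL^2$, with zero data.

Estimates (7.3)–(7.6) now yield, for $\varepsilon\le1$,
$$\|\Phi(u)\|_{\mathcal Z}\le C\varepsilon M_0+CM_1A^p,\qquad\|W(\Phi(u)-\Phi(\tilde u))\|_q\le CM_1A^{p-1}\|W(u-\tilde u)\|_q .$$
Take $A=2C\varepsilon M_0$. Then $\Phi$ is a contraction of $\mathcal X$ whenever $M_1(\varepsilon M_0)^{p-1}$ is sufficiently small. Its fixed point is an energy solution. This proves Theorem 1.

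In the subcritical case, $M_1M_0^{p-1}$ is a power of $T$ with exponent
$$\frac\gamma{2p}+(p-1)\Big(\frac1p-m\Big)_++4p\delta=\frac{p-1}\theta+4p\delta .$$
The middle term is nonzero only when $n=2$ and $p<2$, and then the first two terms add up to $3-p$. Since $\delta$ is arbitrary, Theorem 2(2) follows. ∎
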